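\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand\va{\boldsymbol{a}}
\newcommand\vc{\boldsymbol{c}}
\newcommand\vd{\boldsymbol{d}}
\newcommand\ve{\boldsymbol{e}}
\newcommand\vp{\boldsymbol{p}}
\newcommand\vq{\boldsymbol{q}}
\newcommand\vu{\boldsymbol{u}}
\newcommand\vv{\boldsymbol{v}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\vA{\boldsymbol{A}}
\newcommand\vB{\boldsymbol{B}}
\newcommand\vxi{\boldsymbol{\xi}}
\newcommand\veta{\boldsymbol{\eta}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\rmd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\mtext[1]{\quad\text{#1}\quad}
\DeclareMathOperator*{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
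\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE\textbf{Darboux points and poles of integrable homogeneous potentials of degree zero}
\end{center}
\vspace*{0.5em}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study natural Hamiltonian systems with a homogeneous potential of degree zero and any number of degrees of freedom. We prove that a potential with a proper Darboux point is never integrable with rational or algebraic first integrals, whatever its Hessian matrix at this point. With no assumption on Darboux points, we show that the denominator of an integrable rational potential is a polynomial in mutually orthogonal isotropic linear forms. We also classify the real potentials which are rational in $\vq$ and $|\vq|$: the integrable ones are exactly $b+\va\cdot\vq/|\vq|$. The proofs rest on the fact that integrability forces a formal solution of the Hamilton--Jacobi equation to be algebraic.
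\end{abstract}

\section{Introduction}
\label{sec:int}

The subject of this paper is the class of Hamiltonian systems with $n\geq2$ degrees of freedom given by
\begin{equation}
\label{eq:ham}
 H=\frac12\,\vp\cdot\vp+V(\vq),\qquad (\vq,\vp)\in\C^{2n},
\end{equation}
where the potential $V$ is homogeneous of degree zero. Here $\vx\cdot\vy:=\sum x_iy_i$, and a vector $\vxi$ is called isotropic if $\vxi\cdot\vxi=0$. For a function $f$ of $\vq$ we write $f'$ for its gradient and $f''$ for its Hessian matrix. The symplectic form is $\omega=\sum\rmd q_i\wedge\rmd p_i$, so the equations of motion read
\begin{equation}
\label{heq}
 \dot\vq=\vp,\qquad \dot\vp=-V'(\vq).
\end{equation}

A non-zero $\vd\in\C^n$ with $V'(\vd)=\vd$ is a proper Darboux point of $V$. For potentials of non-zero degree, Morales-Ruiz and Ramis~\cite{MR} showed that integrability restricts the eigenvalues of $V''(\vd)$, and Duval and Maciejewski~\cite{DM} found restrictions on its Jordan blocks. For degree zero the following was proved in~\cite{CDMP}.

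\begin{theorem}[Casale, Duval, Maciejewski, Przybylska]
\label{thm:old}
Let $V\in\C(\vq)$ be homogeneous of degree zero and let $\vd$ be a proper Darboux point of $V$. If system~\eqref{heq} is Liouville integrable with rational first integrals, then $V''(\vd)$ is semi-simple and has integer eigenvalues.
\end{theorem}

The later results known to us concern $n=2$. Llibre and Valls~\cite{LV} gave necessary conditions for the integrability of three families of planar potentials of degree zero. Combot, Maciejewski and Przybylska~\cite{CMP} analysed planar rational potentials through their bi-homogeneous dominant terms. Rational potentials of degree zero in the plane are within the scope of that method, and we claim no priority for this special case.

Our aim is to replace the conclusion of Theorem~\ref{thm:old} by the strongest possible one, and then to dispense with the Darboux point, for all $n$. We work with a weak notion of integrability. A family of functions $F_1,\ldots,F_l$ is called \emph{complete} if
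\begin{equation}
\label{eq:complete}
 \Omega:=\rmd F_1\wedge\cdots\wedge\rmd F_l\neq0 \mtext{and} \Omega\wedge\omega=0.
\end{equation}
The second condition says that $\omega$ vanishes on the common kernel of the $\rmd F_i$. We call $V$ \emph{integrable} if~\eqref{heq} has a complete family of first integrals which are algebraic over $\C(\vq,\vp)$. Any $n$ independent functions in involution form a complete family. Hence this notion covers Liouville integrability with rational or algebraic first integrals, as well as its non-commutative version.

Our first result shows that the hypotheses of Theorem~\ref{thm:old} are never satisfied together.

\begin{theorem}
\label{thm:darboux}
Let $V$ be an algebraic function, homogeneous of degree zero. Assume that a branch of $V$ is holomorphic at a point $\vd\neq0$ and satisfies $V'(\vd)=\vd$. Then $V$ is not integrable.
\end{theorem}

The next two results need no Darboux point. Put $r:=\sqrt{\vq\cdot\vq}$. The elements of $\C(\vq,r)$ of degree zero are the rational functions of the point $\vq/r$ of the unit sphere, and those lying in $\C(\vq)$ are the even ones. We call a polynomial \emph{isotropic} if it is a polynomial in linear forms $\vxi_1\cdot\vq,\ldots,\vxi_s\cdot\vq$ such that $\vxi_i\cdot\vxi_j=0$ for all $i$ and $j$.

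\begin{theorem}
\label{thm:poles}
If $V\in\C(\vq,r)$ is homogeneous of degree zero and integrable, then
\begin{equation}
\label{eq:form}
 V=\frac{P_0}{Q}+\frac{P_1}{rQ},
\end{equation}
where $P_0,P_1,Q\in\C[\vq]$ are homogeneous and $Q$ is isotropic. In particular, if $V\in\C(\vq)$, then the denominator of $V$ is isotropic.

Conversely, for $n\geq4$, every non-zero homogeneous isotropic polynomial is the denominator of a rational potential of degree zero which is Liouville integrable with rational first integrals.
\end{theorem}

For real potentials this leads to a full classification.

\begin{theorem}
\label{thm:real}
Let $V\in\C(\vq,r)$ be homogeneous of degree zero. Assume that one of the following conditions holds:
\begin{enumerate}
 \item $V$ is real, that is $V\in\R(\vq,r)$, and $n\geq2$ is arbitrary;
 \item $n=2$.
\end{enumerate}
Then $V$ is integrable if and only if
\begin{equation}
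\label{eq:cos}
 V=b+\frac{\va\cdot\vq}{r}
\end{equation}
for a constant $b$ and a constant vector $\va$. In that case it is Liouville integrable with first integrals in $\C(\vq,r,\vp)$. In particular, no non-constant $V\in\R(\vq)$ of degree zero is integrable.
\end{theorem}

These theorems do not extend to meromorphic first integrals, as Hietarinta's potential $q_2/q_1$ shows, see~\cite{Hi} and Section~\ref{sec:ex}. For non-real potentials with $n\geq3$ we obtain necessary conditions, but not a list of all integrable cases.

We do not use differential Galois theory. Instead we treat the potential as a perturbation of the free motion. Some of our tools are known. The reduction of a system of degree zero to a dissipative one, and the Hamilton--Jacobi equation at high energy, are used in scattering theory~\cite{He,ACH}. Lemma~\ref{lem:ziglin} is a version of a lemma of Poincar\'e and Ziglin~\cite{Zi}. Integrals of a perturbation over loops in complex time are a familiar obstruction to integrability, see e.g.~\cite{Ya}, and the high energy limit was applied to potentials on tori in~\cite{Co}. The main new ingredients are Propositions~\ref{pro:alg} and~\ref{pro:orth}.

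In Section~\ref{sec:fi} we put the first integrals into a convenient form. Section~\ref{sec:hj} deals with the Hamilton--Jacobi equation and ends with the proof of Theorem~\ref{thm:darboux}. The necessary conditions in Theorems~\ref{thm:poles} and~\ref{thm:real} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:ex} contains the integrable cases and further examples.

\section{First integrals at high energy}
\label{sec:fi}

An algebraic potential of degree zero lies in a finite extension $K_0$ of the field $\C(q_2/q_1,\ldots,q_n/q_1)$. We put $K:=K_0(q_1)$. If $V\in\C(\vq,r)$, we let $K_0$ be generated by $r/q_1$, so that $K=\C(\vq,r)$. The elements of $q_1^\mu K_0(\vp)$ are homogeneous of degree $\mu$ in $\vq$. We introduce a parameter $\eps$ and the vector field
\begin{equation*}
 X_\eps:=\vp\cdot\partial_{\vq}-\eps V'(\vq)\cdot\partial_{\vp}.
\end{equation*}
System~\eqref{heq} corresponds to $X_1$. All differentials are taken at fixed $\eps$.

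\begin{lemma}
\label{lem:hom}
If $V$ is integrable, then $X_\eps$ has a complete family of first integrals which belong to $K(\vp,\eps)$ and are homogeneous in $\vq$.
\end{lemma}
\begin{proof}
Applying $X_1$ to the monic minimal equation over $K(\vp)$ of an algebraic first integral, we see that its coefficients are first integrals.

Let $F\in K(\vp)$ be a first integral. Write $F=A/B$, where $A$ and $B$ are coprime elements of $K_0(\vp)[q_1]$ and $B$ is monic of degree $N$. The derivation $Y:=q_1X_1$ preserves $K_0(\vp)$, and $Yq_1=p_1q_1$. From $YF=0$ it follows that $B$ divides $YB$. Thus $YB=Np_1B$ and $YA=Np_1A$, and each monomial of $A$ and $B$ satisfies the same equation. These monomials divided by $q_1^N$ are therefore homogeneous first integrals. Their even and odd parts with respect to $\vp$ are first integrals too, by reversibility.

Choose a maximal independent family $F_1,\ldots,F_l\in K(\vp)$ of first integrals which are homogeneous in $\vq$ and even or odd in $\vp$. By the above, the differential of every algebraic first integral is a combination of the $\rmd F_i$. Hence this family is complete. The functions $F_i(\vq,\vp/\sqrt\eps)$, multiplied by $\sqrt\eps$ when $F_i$ is odd, have the required properties.
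\end{proof}

\begin{lemma}
\label{lem:ziglin}
Let $F_1,\ldots,F_l\in K(\vp,\eps)$ be a complete family. Then the field $\C(\eps,F_1,\ldots,F_l)$ contains $l$ functions which are regular at $\eps=0$ and whose values at $\eps=0$ form a complete family.
\end{lemma}
\begin{proof}
Multiplying by powers of $\eps$, we may assume that the $F_i$ are regular at $\eps=0$. Denote their values there by $F_i^0$. If $\Omega$ vanishes at $\eps=0$, then the $F_i^0$ are algebraically dependent. Let $P(F_1^0,\ldots,F_l^0)=0$ be a non-trivial relation of minimal degree. For some $i$ we have $\partial_iP(F_1^0,\ldots,F_l^0)\neq0$. Replace $F_i$ by $P(F_1,\ldots,F_l)/\eps$, which is regular at $\eps=0$. This multiplies $\Omega$ by $\partial_iP(F_1,\ldots,F_l)/\eps$. So~\eqref{eq:complete} is preserved, and the order of $\Omega$ in $\eps$ drops by one. After finitely many steps this order is zero.
\end{proof}

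\section{The Hamilton--Jacobi equation}
\label{sec:hj}

The equation
\begin{equation}
\label{eq:hj}
 \psi=\eps V+\frac12\,\psi'\cdot\psi'
\end{equation}
says that $\vq\cdot\vq/(2t)-t\psi(\vq/t)$ solves the time-dependent Hamilton--Jacobi equation for the potential $\eps V$. It has a unique formal solution $\psi=\sum_{k\geq1}\psi_k\eps^k$, given by
\begin{equation}
\label{eq:rec}
 \psi_1=V,\qquad \psi_k=\frac12\sum_{i+j=k}\psi_i'\cdot\psi_j' \mtext{for} k\geq2.
\end{equation}
In such sums always $i,j\geq1$. The function $\psi_k\in K$ is homogeneous of degree $2-2k$, and it is holomorphic wherever $V$ is.

\begin{proposition}
\label{pro:alg}
If $V$ is integrable, then $\psi$ is algebraic over $K(\eps)$.
\end{proposition}
\begin{proof}
Let $F_1,\ldots,F_l$ be given by Lemma~\ref{lem:hom}, let $\mu_i$ be the degree of $F_i$ in $\vq$, and put $D:=X_\eps-\vq\cdot\partial_{\vq}$. Denoting the Lie derivative by $\mathcal L$, we have
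\begin{equation}
\label{eq:eigen}
 DF_i=-\mu_iF_i,\qquad \mathcal L_D\Omega=-(\mu_1+\cdots+\mu_l)\Omega.
\end{equation}
The derivations $\partial_{q_i}$ act coefficientwise on the field $\widehat K:=K((\eps))$. We introduce new momenta
\begin{equation*}
 \veta:=\vp-\vp_0,\mtext{where}\vp_0:=\vq-\psi'\in\widehat K^n.
\end{equation*}
Then $K(\vp,\eps)\subset\widehat K(\veta)$, and $\omega=\sum\rmd q_i\wedge\rmd\eta_i$ because $\psi''$ is symmetric. Differentiation of~\eqref{eq:hj} gives $\psi'=\eps V'+\psi''\psi'$. Hence $D\vq=\veta-\psi'$ and $D\veta=-\veta+\psi''\veta$, so in the variables $(\vq,\veta)$
\begin{equation}
\label{eq:D}
 D=\veta\cdot\partial_{\vq}-\veta\cdot\partial_{\veta}+Z,\qquad
 Z:=-\psi'\cdot\partial_{\vq}+(\psi''\veta)\cdot\partial_{\veta}.
\end{equation}

We first pass to the lowest terms in $\veta$. Give weight one to $\eta_i$ and $\rmd\eta_i$, and weight zero to $\widehat K$ and $\rmd q_i$. A non-zero function or differential form $\alpha$ with coefficients in $\widehat K(\veta)$ expands in a series of homogeneous terms of increasing weights. Let $\alpha^\circ$ be its first non-zero term, and let $j$ be the weight of $\alpha^\circ$. Assume that $\mathcal L_D\alpha=-\mu\alpha$ with $\mu\in\Z$. The first summand of $D$ in~\eqref{eq:D} raises the weight, while the other two preserve it. Therefore
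\begin{equation*}
 \mathcal L_Z\alpha^\circ=(j-\mu)\alpha^\circ.
\end{equation*}
The order in $\eps$ extends to a valuation of $\widehat K(\veta)$, the order of a polynomial or of a form being the least order of its coefficients. Partial derivatives do not lower this order, and the coefficients of $Z$ are divisible by $\eps$. So $\mathcal L_Z$ strictly raises the order. This forces $j=\mu$ and $\mathcal L_Z\alpha^\circ=0$.

By~\eqref{eq:eigen}, it follows that $F_i^\circ$ has weight $\mu_i$, that $ZF_i^\circ=0$, and that $\Omega^\circ$ has weight $\sum\mu_i$. But the term of this weight in $\Omega$ is $\rmd F_1^\circ\wedge\cdots\wedge\rmd F_l^\circ$. As $\omega$ is homogeneous, we obtain
\begin{equation}
\label{eq:low}
 \Omega^\circ=\rmd F_1^\circ\wedge\cdots\wedge\rmd F_l^\circ\neq0,\qquad \Omega^\circ\wedge\omega=0.
\end{equation}

Now let $\delta$ be any derivation of the field $\widehat K$ which vanishes on $K(\eps)$; no continuity is assumed. Put $\vv:=\delta(\psi')=-\delta\vp_0$. Let $P\in K(\eps)[\vp]$ be a non-zero polynomial with multiplicity $e$ at $\vp_0$. Thus $P^\circ$ is the term of degree $e$ in $P(\vp_0+\veta)$. If $e\geq1$, then $\partial_{\vp}^\beta P(\vp_0)=0$ for every multi-index $\beta$ of length $e-1$. Applying $\delta$ we get
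\begin{equation*}
 \sum_{i=1}^n v_i\,\partial_{p_i}\partial_{\vp}^\beta P(\vp_0)=0\mtext{for}|\beta|=e-1.
\end{equation*}
This means that $\vv\cdot\partial_{\veta}P^\circ=0$, which is also true for $e=0$. Each $F_i$ is a quotient of two such polynomials, so $\vv\cdot\partial_{\veta}F_i^\circ=0$.

Thus both $Z$ and $\vv\cdot\partial_{\veta}$ lie in the common kernel of the $\rmd F_i^\circ$. By~\eqref{eq:low} and~\eqref{eq:hj},
\begin{equation*}
 0=\omega(\vv\cdot\partial_{\veta},Z)=\psi'\cdot\vv
 =\delta\Bigl(\eps V+\frac12\,\psi'\cdot\psi'\Bigr)=\delta\psi.
\end{equation*}
If $\psi$ were transcendental over $K(\eps)$, we could include it in a transcendence basis of $\widehat K$ over $K(\eps)$ and choose $\delta$ with $\delta\psi=1$. Hence $\psi$ is algebraic.
\end{proof}

We call a series $\sum f_k\eps^k$ with coefficients in a field $L$ \emph{algebraic} if it is algebraic over $L(\eps)$. This does not depend on the choice of $L$. Indeed, the coefficients of a polynomial relation of given degrees solve a homogeneous linear system defined over the field generated by the $f_k$. For non-zero $\alpha,\beta\in L$, the series remains algebraic when $f_k$ is replaced by $\alpha\beta^kf_k$. We need two more elementary facts.

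\begin{lemma}
\label{lem:restr}
Let the $f_k$ be germs of holomorphic functions at a point of a complex manifold. If $\sum f_k\eps^k$ is algebraic, then so is its restriction to any submanifold through this point, and in particular its value at the point.
\end{lemma}
\begin{proof}
By induction on the codimension it suffices to restrict to a hypersurface $x=0$, where $x$ is a local coordinate. Take a polynomial relation with holomorphic coefficients, divide it by the highest power of $x$ which divides all of them, and put $x=0$.
\end{proof}

\begin{lemma}
\label{lem:div}
Let complex numbers $c_k$ satisfy
\begin{equation*}
 c_k=\gamma\sum_{i+j=k}a_{ij}c_ic_j\mtext{for}k\geq2,
\end{equation*}
where $\gamma c_1\neq0$ and the $a_{ij}$ are real numbers with $a_{ij}\geq i$. Then $\sum c_k\eps^k$ is not algebraic.
\end{lemma}
\begin{proof}
We have $c_k=\gamma^{k-1}c_1^kb_k$, where $b_1=1$ and $b_k=\sum a_{ij}b_ib_j$. All $b_k$ are positive, so $b_k\geq(k-1)b_{k-1}$ and $b_k\geq(k-1)!$. The series has radius of convergence zero, whereas algebraic series over $\C$ converge.
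\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:darboux}]
By~\eqref{eq:rec} we have $\psi_k'=\sum_{i+j=k}\psi_i''\psi_j'$. Euler's identity gives $\psi_i''(\vd)\vd=(1-2i)\psi_i'(\vd)$. By induction, $\psi_k'(\vd)=c_k\vd$, where
\begin{equation*}
 c_1=1,\qquad c_k=-\sum_{i+j=k}(2i-1)c_ic_j.
\end{equation*}
If $V$ is integrable, then $\psi$ is algebraic over $K(\eps)$, and so are its partial derivatives. By Lemma~\ref{lem:restr}, the series $\sum c_k\eps^k$ is algebraic. This contradicts Lemma~\ref{lem:div}.
\end{proof}

\section{Single poles}
\label{sec:one}

In this section and the next one, $V\in\C(\vq,r)$ is an integrable potential of degree zero. We regard it as a rational function on the cone
\begin{equation*}
 \cC:=\{(\vq,r)\in\C^{n+1}\mid r^2=\vq\cdot\vq\}.
\end{equation*}

\begin{proposition}
\label{pro:r}
Along each component of the hypersurface $r=0$ of $\cC$, the potential has at most a simple pole.
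\end{proposition}
\begin{proof}
Assume that the order of the pole is $m\geq2$, and take a generic point $o$ of the component. We may suppose that $q_1\neq0$ at $o$, so that $(r,q_2,\ldots,q_n)$ are local coordinates on $\cC$. The gradient of a function $f$ holomorphic at $o$ is
\begin{equation*}
 f'=f_r\,\vq/r+(0,f_{q_2},\ldots,f_{q_n}).
\end{equation*}
Hence the scalar product of two such gradients is $O(1/r)$.

Put $e_k:=k(m+2)-2$ and $f_k:=r^{e_k}\psi_k$. Then $f_k$ is homogeneous of degree $km$, so $r'\cdot f_k'=kmf_k/r$. Moreover, $r'\cdot r'=1$ and $e_i+e_j+2=e_{i+j}$. Thus~\eqref{eq:rec} becomes
\begin{equation*}
 f_k=\frac12\sum_{i+j=k}\Bigl[(e_ie_j-jme_i-ime_j)f_if_j+r^2f_i'\cdot f_j'\Bigr].
\end{equation*}
By induction all $f_k$ are holomorphic at $o$. Since $e_i-im=2(i-1)$, their values $c_k$ at $o$ satisfy $c_1\neq0$ and
\begin{equation*}
 c_k=-\frac12\sum_{i+j=k}\bigl[m^2ij-4(i-1)(j-1)\bigr]c_ic_j.
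\end{equation*}
For $m\geq2$ the bracket is at least $4(i+j-1)$. By Lemma~\ref{lem:div} the series $\sum c_k\eps^k$ is not algebraic, contrary to Proposition~\ref{pro:alg} and Lemma~\ref{lem:restr}.
\end{proof}

By a \emph{polar component} we mean an irreducible hypersurface $\Sigma\subset\cC$, not contained in $r=0$, along which $V$ has a pole. Let $m\geq1$ be the order of this pole. The projection of $\Sigma$ is an irreducible cone $S\subset\C^n$, given by an irreducible homogeneous polynomial $G$. For a smooth point $\vy$ of $S$ we put $\vxi_{\vy}:=G'(\vy)$. By Euler's identity, $\vxi_{\vy}\cdot\vy=0$.

A point of $\Sigma$ is \emph{regular} if $r\neq0$ there, its projection is a smooth point of $S$, and $G^mV$ is holomorphic and non-zero there. Regular points form a dense open subset of $\Sigma$, invariant under dilations. Near such a point we use $\vq$ as coordinates, and we denote the point and its projection by the same letter.

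\begin{proposition}
\label{pro:null}
Let $\Sigma$ be a polar component and let $\vy$ be a smooth point of $S$. Then:
\begin{enumerate}
 \item the normal $\vxi_{\vy}$ is isotropic;
 \item the line $\vy+z\vxi_{\vy}$ lies in $S$, and $S$ has a local equation $g=0$ such that $g'(\vy+z\vxi_{\vy})=\vxi_{\vy}$ for small $z$; in particular, $g''(\vy)\vxi_{\vy}=0$;
 \item if $\vy$ is a regular point of $\Sigma$, then $g^mV$ is constant on this line near $\vy$.
\end{enumerate}
\end{proposition}
\begin{proof}
If the first statement fails, then $\vxi_{\vy}\cdot\vxi_{\vy}\neq0$ at some regular point $\vy$. Put $e_k:=k(m+2)-2\geq k$. By~\eqref{eq:rec}, the functions $G^{e_k}\psi_k$ are holomorphic at $\vy$, and their values satisfy $c_1\neq0$ and
\begin{equation*}
 c_k=\frac12\,\vxi_{\vy}\cdot\vxi_{\vy}\sum_{i+j=k}e_ie_jc_ic_j.
\end{equation*}
This is impossible by Proposition~\ref{pro:alg} and Lemmas~\ref{lem:restr} and~\ref{lem:div}.

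Hence $G'\cdot G'=\chi G$ for a polynomial $\chi$. As $G'(\vy)\neq0$, the linear equation $2G'\cdot u'+\chi u=0$ has a local solution with $u(\vy)=1$. For $g:=uG$ we get $g'\cdot g'=O(g^2)$. So the field $g'$ is tangent to $S$, and $g''g'=0$ on $S$. Its integral curves in $S$ therefore have constant velocity, which proves the second statement.

Let $\vy$ be regular. This time put $e_k:=k(m+1)-1\geq k$ and $f_k:=g^{e_k}\psi_k$. Then $e_i+e_j+1=e_{i+j}$, and~\eqref{eq:rec} becomes
\begin{equation*}
 f_k=\sum_{i+j=k}\Bigl[-e_if_i\,g'\cdot f_j'+\frac{g'\cdot g'}{2g}\,e_ie_jf_if_j+\frac g2\,f_i'\cdot f_j'\Bigr].
\end{equation*}
Thus the $f_k$ are holomorphic at $\vy$, and their restrictions $h_k(z):=f_k(\vy+z\vxi_{\vy})$ satisfy
\begin{equation}
\label{eq:line}
 h_k=-\sum_{i+j=k}e_i\,h_i\,\frac{\rmd h_j}{\rmd z}.
\end{equation}
By Proposition~\ref{pro:alg} and Lemma~\ref{lem:restr}, the series $\sum h_k\eps^k$ is algebraic.

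On the line $r$ is constant, because $\vy\cdot\vxi_{\vy}=\vxi_{\vy}\cdot\vxi_{\vy}=0$. So $G^mV$ restricts to a rational function of $z$. On the line we also have $G'=\vxi_{\vy}/u$, so $1/u$ restricts to a polynomial. Hence $h_1$ is rational, and by~\eqref{eq:line} so are all $h_k$.

Suppose that $h_1$ is not constant. Then it has order $\nu\neq0$ at some $z_0\in\C$. Put $\nu_k:=k(\nu-1)+1$, so that $\nu_i+\nu_j-1=\nu_{i+j}$. By~\eqref{eq:line}, the functions $(z-z_0)^{-\nu_k}h_k$ are holomorphic at $z_0$, and their values satisfy $c_1\neq0$ and
\begin{equation*}
 c_k=-\sum_{i+j=k}e_i\nu_jc_ic_j.
\end{equation*}
All $\nu_j$ are non-zero integers with the sign of $\nu$. Once more Lemmas~\ref{lem:restr} and~\ref{lem:div} give a contradiction.
\end{proof}

Since $G'(\vy+z\vxi_{\vy})$ is polynomial in $z$, the second statement has the following consequence. All but finitely many points of the line $\vy+z\vxi_{\vy}$ are smooth points of $S$ with normal parallel to $\vxi_{\vy}$.

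\section{Pairs of poles}
\label{sec:two}

Let $\Sigma_1$ and $\Sigma_2$ be polar components, possibly equal, with projections $S_1$ and $S_2$. We are going to prove that every normal to $S_1$ is orthogonal to every normal to $S_2$. The starting point is a relation between residues.

\begin{lemma}
\label{lem:res}
Assume that, for $j=1,2$ and with suitable branches of $r$, the line $\vq+t\vp$ meets $\Sigma_j$ transversally at a regular point for $t=t_j$. Put
\begin{equation*}
 \vA_j:=\res_{t=t_j}V'(\vq+t\vp)\,\rmd t,\qquad
 \vB_j:=\res_{t=t_j}tV'(\vq+t\vp)\,\rmd t.
\end{equation*}
Then $\vA_1\cdot\vB_2=\vA_2\cdot\vB_1$.
\end{lemma}
\begin{proof}
The hypothesis is open, and the residues are holomorphic in $(\vq,\vp)$. So we may assume that $(\vq,\vp)$ is generic. By Lemmas~\ref{lem:hom} and~\ref{lem:ziglin}, $X_\eps$ has first integrals $F_i=F_i^0+\eps F_i^1+\cdots$, with coefficients in $\C(\vq,r,\vp)$, such that the $F_i^0$ form a complete family. They satisfy
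\begin{equation}
\label{eq:first}
 \vp\cdot\partial_{\vq}F_i^0=0,\qquad
 \vp\cdot\partial_{\vq}F_i^1=V'\cdot\partial_{\vp}F_i^0.
\end{equation}
Write $F_i^0=a+br$ with $a,b\in\C(\vq,\vp)$. By the first equation, $b^2\,\vq\cdot\vq$ is constant along the free motion. As $\vq\cdot\vq$ has simple zeros on a generic line, $b=0$. Thus $F_i^0$ is rational and $F_i^0(\vq+t\vp,\vp)=F_i^0(\vq,\vp)$. Differentiating this identity we find
\begin{equation*}
 (\partial_{\vp}F_i^0)(\vq+t\vp,\vp)=\partial_{\vp}F_i^0(\vq,\vp)-t\,\partial_{\vq}F_i^0(\vq,\vp).
\end{equation*}
Along the line, the left side of the second equation in~\eqref{eq:first} is the derivative of a function meromorphic at $t_j$, so it has no residue. Therefore
\begin{equation*}
 \vA_j\cdot\partial_{\vp}F_i^0(\vq,\vp)-\vB_j\cdot\partial_{\vq}F_i^0(\vq,\vp)=0.
\end{equation*}
The vectors $(\vB_1,-\vA_1)$ and $(\vB_2,-\vA_2)$ thus lie in the common kernel of the $\rmd F_i^0$, on which $\omega$ vanishes.
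\end{proof}

For a regular point $\vy$ of a polar component, and vectors $\vu$, $\vp$ with $\vp\cdot\vxi_{\vy}\neq0$, we define
\begin{equation*}
 R_{\vy}(\vu,\vp):=\res_{t=0}\ \vu\cdot V'(\vy+t\vp)\,\rmd t.
\end{equation*}
This expression is linear in $\vu$. As a function of $\vp$, it is a homogeneous polynomial divided by a power of $\vp\cdot\vxi_{\vy}$.

\begin{lemma}
\label{lem:limit}
Let $\vx\in\Sigma_1$ and $\vy\in\Sigma_2$ be regular points with $\vx\cdot\vxi_{\vy}\neq0$ and $\vy\cdot\vxi_{\vx}\neq0$. Then $R_{\vy}(\vxi_{\vx},\vx)=0$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:res} to the line $\vy+t(\vx-s\vy)$, where $s\neq0$ is small. It meets $\Sigma_1$ at $\vx/s$ for $t_1=1/s$, and $\Sigma_2$ at $\vy$ for $t_2=0$, both times transversally. The vectors $\vA_2$ and $\vB_2$ are holomorphic at $s=0$.

Near $t_1$ we put $t=1/(\tau+s)$, so that the point of the line is $t(\vx+\tau\vy)$. As $V'$ is homogeneous of degree $-1$,
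\begin{equation*}
 \vA_1=-\res_{\tau=0}\frac{V'(\vx+\tau\vy)}{\tau+s}\,\rmd\tau,\qquad
 \vB_1=-\res_{\tau=0}\frac{V'(\vx+\tau\vy)}{(\tau+s)^2}\,\rmd\tau.
\end{equation*}
Let $m$ be the order of the pole along $\Sigma_1$. The leading term of $V'(\vx+\tau\vy)$ is $a\vxi_{\vx}\tau^{-m-1}$ with $a\neq0$. Hence, as $s\to0$,
\begin{equation*}
 s^{m+2}\vA_1\to0,\qquad s^{m+2}\vB_1\to(-1)^{m+1}(m+1)a\,\vxi_{\vx}.
\end{equation*}
The relation $\vA_1\cdot\vB_2=\vA_2\cdot\vB_1$ now gives $\vxi_{\vx}\cdot\vA_2=0$ at $s=0$, as claimed.
\end{proof}

\begin{lemma}
\label{lem:plane}
Let $\vy$ be a regular point of a polar component, and let $g$ be as in Proposition~\ref{pro:null}. Assume that $\vu\cdot\vxi_{\vy}\neq0$, $\vc\cdot\vxi_{\vy}=0$, and
\begin{equation*}
 R_{\vy}(\vu,\vu+\kappa\vc)=0\mtext{for all}\kappa\in\C.
\end{equation*}
Then $\vc\cdot g''(\vy)\vc=0$, and $\vc$ is not of the form $\vy+\lambda\vxi_{\vy}$ with $\lambda\in\C$.
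\end{lemma}
\begin{proof}
Write $V=f/g^m$, and put $\alpha:=\vu\cdot\vxi_{\vy}$ and $\beta:=\frac12\vc\cdot g''(\vy)\vc$. We have
\begin{equation*}
 \vu\cdot V'=\frac{-mf\,\vu\cdot g'+g\,\vu\cdot f'}{g^{m+1}}.
\end{equation*}
In the definition of $R_{\vy}(\vu,\vu+\kappa\vc)$ substitute $t=s/\kappa^2$. As $\kappa\to\infty$, the function $\kappa^2g(\vy+s\vc/\kappa+s\vu/\kappa^2)$ tends to $s(\alpha+\beta s)$, uniformly for bounded $s$. Integrating over a small fixed circle we get
\begin{equation*}
 \lim_{\kappa\to\infty}\frac{R_{\vy}(\vu,\vu+\kappa\vc)}{\kappa^{2m}}
 =\res_{s=0}\frac{-mf(\vy)\alpha\,\rmd s}{s^{m+1}(\alpha+\beta s)^{m+1}}
 =-mf(\vy)\binom{2m}{m}\frac{(-\beta)^m}{\alpha^{2m}}.
\end{equation*}
Hence $\beta=0$.

Suppose now that $\vc=\vy+\lambda\vxi_{\vy}$. By homogeneity and Proposition~\ref{pro:null},
\begin{equation*}
 V(\vy+\sigma\vc+\tau\vu)
 =V\Bigl(\vy+\frac{\lambda\sigma}{1+\sigma}\vxi_{\vy}+\frac{\tau}{1+\sigma}\vu\Bigr)
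 =\sum_{j\leq m}v_j(\sigma)\tau^{-j},
\end{equation*}
where the $v_j$ are holomorphic at $0$ and $v_m(\sigma)=f(\vy)\alpha^{-m}(1+\sigma)^m$. We differentiate with respect to $\tau$, put $\sigma=\kappa t$ and $\tau=t$, and take the residue. This gives
\begin{equation*}
 R_{\vy}(\vu,\vu+\kappa\vc)=-\sum_{j=1}^m\frac{v_j^{(j)}(0)}{(j-1)!}\,\kappa^j.
\end{equation*}
The coefficient of $\kappa^m$ is $-mf(\vy)\alpha^{-m}\neq0$, which contradicts the hypothesis.
\end{proof}

\begin{proposition}
\label{pro:orth}
For all smooth points $\vx\in S_1$ and $\vy\in S_2$ we have $\vxi_{\vx}\cdot\vxi_{\vy}=0$.
\end{proposition}
\begin{proof}
Suppose that $\vxi_{\vx}\cdot\vxi_{\vy}$ does not vanish identically on $S_1\times S_2$. Then neither does $\vy\cdot\vxi_{\vx}$. Otherwise $S_2$ would be the hyperplane $\vxi_{\vx}^\perp$, and $\vxi_{\vy}$ would be parallel to the isotropic vector $\vxi_{\vx}$. The same applies to $\vx\cdot\vxi_{\vy}$. So Lemma~\ref{lem:limit} applies to generic pairs. By continuity, $R_{\vy}(\vxi_{\vx},\vx)=0$ for all regular $\vy\in\Sigma_2$ and all smooth $\vx\in S_1$ with $\vx\cdot\vxi_{\vy}\neq0$.

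Let $W_1$ be the linear span of the normals to $S_1$, and let $G_1$ be the irreducible polynomial defining $S_1$. For $\ve\in W_1^\perp$ the polynomial $\ve\cdot G_1'$ vanishes on $S_1$ and has lower degree than $G_1$. Hence
\begin{equation}
\label{eq:transl}
 G_1(\vq+\ve)=G_1(\vq)\mtext{for}\ve\in W_1^\perp.
\end{equation}
Let $\vx\in S_1$ be smooth and $\vy\in\Sigma_2$ regular, with $\vxi_{\vx}\cdot\vxi_{\vy}\neq0$. For small $z$ and $\ve\in W_1^\perp$, the non-zero multiples of $\vx+z\vxi_{\vx}+\ve$ are smooth points of $S_1$ with normal parallel to $\vxi_{\vx}$. They are Zariski dense in the linear space
\begin{equation*}
 L_{\vx}:=\C\vx+\C\vxi_{\vx}+W_1^\perp.
\end{equation*}
Thus $R_{\vy}(\vxi_{\vx},\vp)=0$ for all $\vp\in L_{\vx}$ with $\vp\cdot\vxi_{\vy}\neq0$. Lemma~\ref{lem:plane} with $\vu=\vxi_{\vx}$ shows that
\begin{equation}
\label{eq:both}
 \vc\cdot g''(\vy)\vc=0\mtext{and}\vc\notin\vy+\C\vxi_{\vy}
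 \mtext{for all}\vc\in L_{\vx}\cap\vxi_{\vy}^\perp.
\end{equation}

We claim that the ratio
\begin{equation*}
 \lambda(\vx,\vy):=\frac{\vx\cdot\vxi_{\vy}}{\vxi_{\vx}\cdot\vxi_{\vy}}
\end{equation*}
does not depend on $\vy$. Assume, on the contrary, that $\lambda(\vx_0,\cdot)$ is not constant for some smooth point $\vx_0\in S_1$. Then, for generic $\vy$, the point $\vx_1:=\vx_0-\lambda(\vx_0,\vy)\vxi_{\vx_0}$ is a smooth point of $S_1$ with normal parallel to $\vxi_{\vx_0}$, by the remark closing Section~\ref{sec:one}. It lies in the hyperplane $T:=\vxi_{\vy}^\perp$, and $\vxi_{\vx_1}\cdot\vxi_{\vy}\neq0$. In particular the isotropic vectors $\vxi_{\vx_1}$ and $\vxi_{\vy}$ are not parallel. So near $\vx_1$ the set $M:=S_1\cap T$ is a smooth hypersurface of $T$, and the vector $\vxi_{\vy}\in T$ is not tangent to it.

Taking $\vc=\vx\in M$ in~\eqref{eq:both}, we see that the quadratic form $g''(\vy)$ vanishes on $M$. As $g''(\vy)\vxi_{\vy}=0$, it vanishes on $M+\C\vxi_{\vy}$, which contains an open subset of $T$. Thus the second fundamental form of $S_2$ is zero at a generic point, and $S_2$ is a hyperplane. But then the direction of $\vxi_{\vy}$ is constant, and so is $\lambda(\vx_0,\cdot)$. This proves the claim.

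Exchanging the roles of $\Sigma_1$ and $\Sigma_2$, we find that for generic $\vy$ the vector
\begin{equation*}
 \vc:=\vy-\frac{\vy\cdot\vxi_{\vx}}{\vxi_{\vy}\cdot\vxi_{\vx}}\,\vxi_{\vy}
\end{equation*}
does not depend on $\vx$. It is therefore orthogonal to all $\vxi_{\vx}$, so $\vc\in W_1^\perp\subset L_{\vx}$. It is also orthogonal to $\vxi_{\vy}$. This contradicts the second part of~\eqref{eq:both}.
\end{proof}

\begin{corollary}
\label{cor:form}
The potential has the form~\eqref{eq:form} with $Q$ isotropic. If $V$ is real or $n=2$, then it has the form~\eqref{eq:cos}.
\end{corollary}
\begin{proof}
Let $W$ be the span of the normals to the projections of all polar components. By Proposition~\ref{pro:orth}, the scalar product vanishes identically on $W$. By the argument giving~\eqref{eq:transl}, the equation $G$ of each projection is a polynomial in the forms $\vxi\cdot\vq$ with $\vxi\in W$. So the product $Q$ of the polynomials $G^m$ over all polar components is isotropic.

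By Proposition~\ref{pro:r}, the function $rQV$ has no pole along any hypersurface of $\cC$. The ring $\C[\vq]\oplus r\C[\vq]$ of $\cC$ is integrally closed, because $\vq\cdot\vq$ is square-free. Hence $rQV=rP_0+P_1$, where $P_0$ and $P_1$ are homogeneous polynomials of degrees $\deg Q$ and $\deg Q+1$. If $V\in\C(\vq)$, then $P_1=0$, and the denominator of $V$ divides $Q$, so it is isotropic.

If $V$ is real, then complex conjugation permutes the polar components and preserves $W$. Each $\vxi\in W$ then satisfies $\vxi\cdot\overline{\vxi}=0$, so $W=0$. If $n=2$, a line through the origin with isotropic normal is contained in $\vq\cdot\vq=0$. In both cases there is no polar component, and $Q=1$.
\end{proof}

This proves the necessary conditions in Theorems~\ref{thm:poles} and~\ref{thm:real}. The converse statements are given by the first two examples below.

\section{Examples}
\label{sec:ex}

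We begin with potential~\eqref{eq:cos}, where we may assume that $\va\neq0$. Direct differentiation shows that
\begin{equation*}
 I=(\va\cdot\vq)(\vp\cdot\vp)-(\vq\cdot\vp)(\va\cdot\vp)+\frac{(\va\cdot\vq)^2}{r}-(\va\cdot\va)\,r
\end{equation*}
is a first integral. It is the classical integral which comes from separation in parabolic coordinates. Its part quadratic in $\vp$ depends on $\vq$, unlike that of $H$, so $H$ and $I$ are independent. This settles the case $n=2$. For real $\va$ and $n\geq3$, we rotate $\va$ to the $q_n$ axis and add the first integrals
\begin{equation*}
 C_k=\sum_{1\leq i<j\leq k}(q_ip_j-q_jp_i)^2,\qquad 2\leq k\leq n-1.
\end{equation*}
They are independent and in involution. They commute with $H$ and $I$, which are invariant under rotations of the first $n-1$ coordinates. They do not involve $(q_n,p_n)$, while the Jacobian $\partial(H,I)/\partial(q_n,p_n)$ has the non-zero cubic part $-a_np_n(p_1^2+\cdots+p_{n-1}^2)$. So we have $n$ independent commuting first integrals, and Theorem~\ref{thm:real} is proved.

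Next, let $Q$ be a non-zero homogeneous isotropic polynomial. There are linear coordinates in which $Q=Q(w_1,\ldots,w_s)$ and
\begin{equation}
\label{eq:witt}
 \vq\cdot\vq=2\sum_{i=1}^sz_iw_i+\sum_{j=1}^{n-2s}x_j^2,\qquad
 H=\sum_{i=1}^sp_{z_i}p_{w_i}+\frac12\sum_{j=1}^{n-2s}p_{x_j}^2+V.
\end{equation}
If $n\geq4$, we may take $s\geq2$. We can then choose a homogeneous $P(w_1,\ldots,w_s)$ coprime to $Q$ and of the same degree. For $V=P/Q$, the $n$ functions
\begin{equation*}
 H,\qquad p_{z_i},\qquad p_{x_j},\qquad w_1p_{z_k}-w_kp_{z_1}\quad(2\leq k\leq s)
\end{equation*}
are independent first integrals in involution. This completes the proof of Theorem~\ref{thm:poles}.

Now take $s=1$ in~\eqref{eq:witt} and write $z,w$ for $z_1,w_1$. Non-constant integrable rational potentials exist already for $n=3$: the potential $x_1/w$ has the commuting first integrals $H$, $p_z$ and $p_z(x_1p_z-wp_{x_1})-w$. So the assumption that $V$ is real cannot be dropped from Theorem~\ref{thm:real} for $n\geq3$. On the other hand, the potential
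\begin{equation*}
 V=\frac zw+\sum_{j=1}^{n-2}\frac{\lambda_jx_j^2}{2w^2},\qquad\lambda_j\in\Z,
\end{equation*}
has an isotropic denominator and the proper Darboux point $w=1$, $z=x_j=0$. The Hessian matrix there is semi-simple, with eigenvalues $-1,-1,\lambda_1,\ldots,\lambda_{n-2}$. This potential passes the tests of Theorems~\ref{thm:old} and~\ref{thm:poles}, but it is not integrable by Theorem~\ref{thm:darboux}. The planar potential
\begin{equation*}
 V=\frac{q_2}{q_1^3}(9q_1^2+q_2^2),
\end{equation*}
left undecided in Section~5 of the preprint~\cite{CDMP}, is not integrable either, by Theorem~\ref{thm:real}.

The results also apply to some non-homogeneous potentials. Let $U\in\C(\vq)$ be integrable, and assume that $U(\vq/\eps)$ has a limit $V(\vq)$ as $\eps\to0$. By the first step of the proof of Lemma~\ref{lem:hom}, $U$ has a complete family of rational first integrals $F_i$. The functions $F_i(\vq/\eps,\vp)$ are first integrals for $U(\vq/\eps)$, so by Lemma~\ref{lem:ziglin} the potential $V$, which has degree zero, is integrable. Consequently, a quotient of two real polynomials of the same degree is never integrable unless their leading forms are proportional.

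Finally, we recall why transcendental first integrals must be excluded. The real potential $V=q_2/q_1$ has proper Darboux points. Hietarinta~\cite{Hi} found that it is integrable in terms of parabolic cylinder functions. Indeed, let $y(\tau,E)$ be the solution of
\begin{equation*}
 y_{\tau\tau}=\Bigl(\frac E2-\frac{\tau^2}4\Bigr)y,\qquad y(0,E)=1,\quad y_\tau(0,E)=0,
\end{equation*}
which is entire in both variables. Then
\begin{equation*}
 q_1\bigl(2y_\tau(p_2,H)+p_1\,y(p_2,H)\bigr)^2
\end{equation*}
is a first integral independent of $H$, and it is holomorphic on the whole phase space $q_1\neq0$.

\end{document}
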